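\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KE}{\textup{KE}}
\newcommand{\oE}{\omega_{\mathbb{C}^n}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title[Invariant metrics by linear estimates]{Invariant metrics on negatively pinched K\"ahler manifolds by linear elliptic estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of D.~Wu and S.-T.~Yau that a complete K\"ahler metric with negatively pinched holomorphic curvature is uniformly equivalent to a unique complete K\"ahler-Einstein metric, whose curvature is bounded to all orders. The proof uses no Ricci flow, no earlier existence theorem for the Monge-Amp\`ere equation, and no third order estimate. We also recover their comparison theorems for the Kobayashi-Royden and Bergman metrics.
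\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If a Riemann surface carries a complete conformal metric whose curvature lies between two negative constants, then by the Schwarz lemma this metric is comparable to the Poincar\'e metric. Up to a bounded factor, it is therefore determined by the complex structure.

In higher dimensions the Poincar\'e metric has several successors, among them the Kobayashi-Royden metric $\mathfrak{K}$, the Bergman metric $\omega_{\mathfrak{B}}$, and the complete K\"ahler-Einstein metric $\omega_{\KE}$ of negative Ricci curvature. R.~E.~Greene and H.~Wu \cite[pp.~112, 145]{GW} conjectured that the first two are comparable to any complete K\"ahler metric of negatively pinched sectional curvature on a simply-connected manifold. D.~Wu and S.-T.~Yau \cite{WY} settled both conjectures, and constructed the third metric as well. The purpose of this paper is to give a simpler proof of their results, which are the following.

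\begin{theorem}\label{th:KR}
Let $(M^n,\omega)$ be a complete K\"ahler manifold with holomorphic sectional curvature $-\kappa_2\le H(\omega)\le-\kappa_1<0$. There is $C=C(n,\kappa_1,\kappa_2)$ such that
\[
 C^{-1}|\xi|_\omega\le\mathfrak{K}(x,\xi)\le C|\xi|_\omega\qquad(x\in M,\ \xi\in T'_xM).
\]
\end{theorem}

\begin{theorem}\label{th:KE}
Under the same hypothesis, there is exactly one complete K\"ahler metric $\omega_{\KE}$ on $M$ with $\Ric(\omega_{\KE})=-\omega_{\KE}$. It satisfies
\[
 C^{-1}\omega\le\omega_{\KE}\le C\omega,\qquad
 \sup_M|\nabla^lR_{\textup{m}}(\omega_{\KE})|_{\omega_{\KE}}\le C_l\quad(l\ge0),
\]
where $C=C(n,\kappa_1,\kappa_2)$ and $C_l=C_l(n,\kappa_1,\kappa_2)$.
\end{theorem}

\begin{theorem}\label{th:B}
Let $(M^n,\omega)$ be a complete, simply-connected K\"ahler manifold with sectional curvature in $[-\kappa_2,-\kappa_1]$, $\kappa_1>0$. Then $\omega_{\mathfrak{B}}$ has bounded geometry, and $C^{-1}\omega\le\omega_{\mathfrak{B}}\le C\omega$ with $C=C(n,\kappa_1,\kappa_2)$.
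\end{theorem}

\begin{coro}
In the setting of Theorem~\ref{th:B}, the metrics $\omega$, $\mathfrak{K}$, $\omega_{\KE}$, $\omega_{\mathfrak{B}}$ are pairwise uniformly equivalent, with constants depending only on $n,\kappa_1,\kappa_2$.
\end{coro}

The proofs in \cite{WY} begin by smoothing $\omega$ with the Ricci flow. This requires the existence theorem and derivative estimates of Shi \cite{Shi}, and a tensor maximum principle to keep the curvature negative. Theorem~\ref{th:KE} is then obtained from a continuity method, which is started by the existence theorem of Cheng-Yau \cite{CY} and closed by Calabi's third order estimate. Tong \cite{Tong} gave a second proof of Theorem~\ref{th:KE}, by running the K\"ahler-Ricci flow for all time. It avoids the tensor maximum principle and the holomorphic charts of \cite{WY}, but still needs Shi's theorems, third order and curvature estimates along the flow, and a convergence argument. Flows also give existence results for unbounded curvature \cite{HLTT,Lee}, which we do not consider.

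Here $\omega$ is never smoothed, and the existence proof quotes only harmonic coordinates, H\"ormander's $L^2$ estimate and linear elliptic theory. It rests on three observations.

First, the continuity path can start at $\omega$ itself. Scale $\omega$ so that $\theta=\omega+\Ric(\omega)\ge0$, and consider
\begin{equation}\label{eq:path}
 \omega_s+\Ric(\omega_s)=(1-s)\theta,\qquad 0\le s\le1.
\end{equation}
Nothing has to be solved at $s=0$, and the sign of $\theta$ gives both $\omega_s^n\le\omega^n$ and the Ricci bound needed for the Schwarz lemma. Second, although $\theta$ is merely bounded, one linear equation makes it uniformly H\"older continuous modulo $dd^c$ (Lemma~\ref{le:f}). Third, a uniform H\"older bound for $\omega_s$ follows from the weak Harnack inequality, applied to one entry of the metric and one entry of its inverse (Lemma~\ref{le:holder}).

Several ingredients are borrowed. When $\theta$ is $dd^c$-exact, \eqref{eq:path} is the classical path of Aubin \cite{Au} and Yau \cite{Y2}; related paths are used in \cite{WY16,LT}. The trace estimate in Lemma~\ref{le:apriori} is the Schwarz lemma of Yau and Royden \cite{Y1,Ro}, applied as in \cite{WY16}. Holomorphic charts are produced by $L^2$ methods in \cite{SY,TY,WY}; see \cite{Liu} for the idea of correcting harmonic coordinates, and \cite{Zh} for charts under a curvature bound alone. The conclusion of Lemma~\ref{le:holder} is known from the complex Evans-Krylov theory \cite{Wa}, which is also the source of the idea of using the weak Harnack inequality; compare \cite[Proposition~1]{BS}. Only its short proof is offered as new. Once the charts are available, Theorems~\ref{th:KR} and~\ref{th:B} are deduced essentially as in \cite{WY}.

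\medskip
\noindent\textbf{Notation and Convention.}
Manifolds are connected and metrics are smooth. We write $\omega=\frac{\sqrt{-1}}2g_{i\bar j}dz^i\wedge d\bar z^j$, $dd^c=\frac{\sqrt{-1}}2\p\bar\p$, $\Ric(\omega)=-dd^c\log\det(g_{i\bar j})$, and $\Delta_\omega=\tr_\omega dd^c$, a constant multiple of the Laplace-Beltrami operator. The curvature is
\[
 R_{i\bar jk\bar l}=-\p_k\p_{\bar l}g_{i\bar j}+g^{p\bar q}\,\p_kg_{i\bar q}\,\p_{\bar l}g_{p\bar j},
\]
and $H(\xi)=R(\xi,\bar\xi,\xi,\bar\xi)/|\xi|^4_\omega$. By polarization, $|R_{\textup{m}}|\le C(n)\sup|H|$. The Euclidean ball of radius $r$ about the origin of $\mathbb{C}^n=\mathbb{R}^{2n}$ is $B_r$, and $\oE$ is the Euclidean metric. A metric has \emph{bounded geometry} if every point is the center of a holomorphic embedding of one fixed ball, on which the metric is uniformly equivalent to $\oE$ and has uniformly bounded derivatives of each order.

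\section{Quasi-bounded geometry of first order}\label{se:charts}

We quote two classical results.

\smallskip
\noindent\emph{Harmonic coordinates} (Jost-Karcher \cite{JK}; see also \cite[Chapter~2]{Jo}). Given $n$ and $\varepsilon>0$, there is $\tau>0$ with the following property. If $(M^{2n},g)$ is a complete Riemannian manifold with sectional curvature in $[-\tau,\tau]$ and $p\in M$, then there is a local diffeomorphism $F:B_5\to M$ with $F(0)=p$, such that the coordinates $x^a$ are harmonic for $F^*g$, and the components of $F^*g$ satisfy
\[
 g_{ab}(0)=\delta_{ab},\qquad\|g_{ab}-\delta_{ab}\|_{C^1(B_5)}\le\varepsilon.
\]
This is their theorem, rescaled, for the metric $\exp_p^*g$ on the ball of radius $\pi/(2\sqrt\tau)$ in $T_pM$. Thus no injectivity radius bound is needed, and $F$ is injective whenever $\exp_p$ is.

\smallskip
\noindent\emph{The $L^2$ estimate} (H\"ormander; see \cite[Chapter~VIII, \S6]{De}). Let $(X,\omega)$ be a K\"ahler manifold, not necessarily complete, with a smooth plurisubharmonic exhaustion function. Let $\phi$ be smooth with $dd^c\phi+\Ric(\omega)\ge\omega/4$. Every smooth $\bar\p$-closed $(0,1)$-form $\beta$ in $L^2(e^{-\phi})$ equals $\bar\p v$ for a smooth $v$ with $\int|v|^2e^{-\phi}\omega^n\le C(n)\int|\beta|^2e^{-\phi}\omega^n$.

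\begin{lemma}\label{le:chart}
There is $\tau=\tau(n)>0$ such that, if $(M^n,\omega)$ is complete K\"ahler with sectional curvature in $[-\tau,\tau]$, then for each $p\in M$ there is a local biholomorphism $\psi_p:B_2\to M$ with $\psi_p(0)=p$, for which the matrix $G$ of $\psi_p^*\omega$ satisfies
\[
 \tfrac12I\le G\le2I,\qquad|dG|\le1.
\]
If $\exp_p$ is injective, so is $\psi_p$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\varepsilon(n)$ be small. Choose $\tau$ as above, and also so that $\pm\Ric(\omega)\le\omega/4$. Pull back $\omega$ and the complex structure $J$ to $B_5$ by $F$. After a rotation, $J(0)$ is the standard structure, with complex coordinates $w^j=x^j+\sqrt{-1}\,x^{n+j}$.

The Christoffel symbols are $O(\varepsilon)$ and $\nabla J=0$, so $J-J(0)=O(\varepsilon)$. Hence $|\bar\p w^j|=O(\varepsilon)$. Likewise $\nabla^2|x|^2=2g+O(\varepsilon)$, so $dd^c|x|^2\ge\omega/2$. Thus $(25-|x|^2)^{-1}$ is a plurisubharmonic exhaustion of $(B_5,J)$, and the $L^2$ estimate with $\phi=|x|^2$ gives $v^j$ with
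\[
 \bar\p v^j=\bar\p w^j,\qquad\|v^j\|_{L^2(B_5)}=O(\varepsilon).
\]
The function $w^j-v^j$ is holomorphic, hence harmonic. Since $w^j$ is harmonic, so is $v^j$. The local maximum and Schauder estimates \cite[Theorems~8.17 and~6.2]{GT} give $\|v^j\|_{C^2(B_4)}=O(\varepsilon)$.

The holomorphic map $z=w-v+v(0)$ therefore fixes $0$ and is $O(\varepsilon)$-close to the identity in $C^2(B_4)$. So it embeds $B_4$, and its image contains $B_2$. Put $\psi_p=F\circ z^{-1}$. Then $\|G-I\|_{C^1(B_2)}=O(\varepsilon)$.
\end{proof}

Theorems~\ref{th:KR}--\ref{th:B} are unaffected if $\omega$ is multiplied by a constant depending on $n$ and $\kappa_2$. We may therefore assume from now on that Lemma~\ref{le:chart} applies, and that
\begin{equation}\label{eq:norm}
 -\omega\le\Ric(\omega)\le\omega,\qquad H(\omega)\le-\kappa,\qquad\kappa=\kappa(n,\kappa_1,\kappa_2)>0.
\end{equation}
The charts give the form of the Omori-Yau maximum principle that we need.

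\begin{lemma}\label{le:max}
If $u\in C^2(M)$ is bounded above, there are points $x_k$ with $u(x_k)\to\sup u$ and $dd^cu\le\omega/k$ at $x_k$.
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(2k)$ and choose $p$ with $u(p)>\sup u-\varepsilon$. The function $u\circ\psi_p-\varepsilon|z|^2$ is larger at $0$ than on $\p B_1$, so it has a maximum over $\overline{B_1}$ at an interior point. There $u\circ\psi_p\ge u(p)$ and $dd^c(u\circ\psi_p)\le\varepsilon\oE\le\psi_p^*\omega/k$.
\end{proof}

For $0<\alpha<1$, let $\cC^\alpha$ (functions or forms) and $\cC^{2,\alpha}$ (functions) be the Banach spaces defined by the norms
\[
 \|T\|_\alpha=\sup_p\|\psi_p^*T\|_{C^\alpha(B_1)},\qquad
 \|v\|_{2,\alpha}=\sup_p\|\psi_p^*v\|_{C^{2,\alpha}(B_1)}.
\]
Replacing $B_1$ by $B_2$ in the first gives an equivalent norm. Indeed, the Christoffel symbols are bounded in the charts, and curves from $p$ of length at most $1/2$ lift to $B_1$. Hence both norms are equivalent to the intrinsic H\"older norm defined by parallel transport along curves. Note that $\omega\in\cC^\alpha$.

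\begin{lemma}\label{le:linear}
Let $\omega'\in\cC^\alpha$ be a K\"ahler metric with $\omega'\ge c\,\omega$, $c>0$. For each bounded $h\in C^\alpha_{\textup{loc}}(M)$, the equation $(\Delta_{\omega'}-1)v=h$ has a unique bounded solution, and $\sup|v|\le\sup|h|$. Moreover, $\Delta_{\omega'}-1:\cC^{2,\alpha}\to\cC^\alpha$ is an isomorphism.
\end{lemma}

\begin{proof}
Solve the equation with zero boundary values on smooth relatively compact domains exhausting $M$ (on $M$ itself if it is compact). The solutions are bounded by $\sup|h|$, so by the Schauder estimate a subsequence converges in $C^2_{\textup{loc}}$. Uniqueness follows from Lemma~\ref{le:max}, applied to plus and minus the difference of two solutions. If $h\in\cC^\alpha$, the Schauder estimate on $B_1\subset B_2$ gives $\|v\|_{2,\alpha}\le C\|h\|_\alpha$.
\end{proof}

The next lemma takes the place of smoothing by the Ricci flow.

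\begin{lemma}\label{le:f}
There is a smooth function $f$ such that $f$ and $\rho=dd^cf-\Ric(\omega)$ belong to $\cC^\alpha$ for all $0<\alpha<1$.
\end{lemma}

\begin{proof}
Let $f$ be the bounded solution of $(\Delta_\omega-1)f=\tr_\omega\Ric(\omega)$. In a chart, $\ell=\log\det G$ is bounded in $C^1(B_2)$, and $\Ric(\omega)=-dd^c\ell$. Hence
\[
 (\Delta_\omega-1)(f+\ell)=-\ell.
\]
By the Schauder estimate, $f+\ell$ is bounded in $C^{2,\alpha}(B_1)$, uniformly in $p$. This bounds $f$ and $\rho=dd^c(f+\ell)$ in $C^\alpha(B_1)$.
\end{proof}

\section{H\"older estimate and Ricci curvature}

This section is local and independent of the previous one.

\begin{lemma}\label{le:holder}
Let $\omega'$ be a K\"ahler metric on $B_2$ with
\[
 \Lambda^{-1}\oE\le\omega'\le\Lambda\oE,\qquad-\Lambda\omega'\le\Ric(\omega')\le\Lambda\omega'.
\]
Then $\|\omega'\|_{C^\alpha(B_1)}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $n$ and $\Lambda$.
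\end{lemma}

\begin{proof}
Let $G$ be the matrix of $\omega'$. Fix $x_0\in B_1$, and let $D_r$ be the closed Euclidean ball of radius $r\le1$ about $x_0$. We use two linear facts. The Bochner formula gives
\begin{equation}\label{eq:bochner}
 \Delta_{\omega'}|\sigma|_{\omega'}^2\ge-\Lambda|\sigma|_{\omega'}^2
\end{equation}
for every holomorphic vector field or holomorphic $1$-form $\sigma$. Also, $(\det G)\Delta_{\omega'}$ is uniformly elliptic and in divergence form. So the weak Harnack inequality \cite[Theorem~8.18]{GT} says that, if $v\ge0$ and $\Delta_{\omega'}v\le\Lambda^3$ on $D_{4r}$, then
\begin{equation}\label{eq:harnack}
 \frac1{|D_{2r}|}\int_{D_{2r}}v\le C\Big(\inf_{D_r}v+r^2\Big).
\end{equation}

Let $\lambda(r)\in[1,\Lambda^2]$ be the least number such that $G(x)\le\lambda(r)G(y)$ for all $x,y\in D_r$. Fix $r\le1/4$, and write $\mu=\lambda(r)\le\lambda=\lambda(4r)$. There are $x,y\in D_r$ for which $\mu$ is an eigenvalue of $G(x)$ relative to $G(y)$. Choose a constant frame in which the matrix $A$ of $\omega'$ satisfies
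\[
 A(y)=I,\qquad A(x)\text{ is diagonal},\qquad A_{11}(x)=\mu.
\]
On $D_{4r}$ we have $\lambda^{-1}I\le A\le\lambda I$ and $A^{-1}\le\lambda A(x)^{-1}$. Hence the functions
\[
 P=\lambda-A_{11},\qquad Q=\lambda/\mu-(A^{-1})_{11}
\]
are nonnegative there. The entries $A_{11}$ and $(A^{-1})_{11}$ are the squared norms of a constant vector field and a constant $1$-form, and are at most $\Lambda^2$. By \eqref{eq:bochner}, both $P$ and $Q$ satisfy \eqref{eq:harnack}. Each is small somewhere in $D_r$:
\[
 P(x)=\lambda-\mu,\qquad Q(y)=(\lambda-\mu)/\mu\le\lambda-\mu.
\]
On the other hand, the eigenvalues of $A$ lie in $[\lambda^{-1},\lambda]$, so $A+A^{-1}\le(\lambda+\lambda^{-1})I$. Therefore
\[
 P+Q\ge\lambda/\mu-\lambda^{-1}\ge1-\lambda^{-1}\ge\Lambda^{-2}(\lambda-1)\quad\text{on }D_{4r}.
\]
Adding the inequalities \eqref{eq:harnack} for $P$ and $Q$ gives $\lambda-1\le C_1(\lambda-\mu+r^2)$, with $C_1=C_1(n,\Lambda)>1$. Equivalently,
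\[
 \lambda(r)-1\le(1-C_1^{-1})\big(\lambda(4r)-1\big)+r^2.
\]
Iteration \cite[Lemma~8.23]{GT} yields $\lambda(r)-1\le Cr^\alpha$. The lemma follows, since $\pm(G-G(x_0))\le\Lambda(\lambda(r)-1)I$ on $D_r$.
\end{proof}

\section{Kobayashi-Royden metric and holomorphic disks}

By definition, $\mathfrak{K}(x,\xi)$ is the infimum of $1/R$ over the holomorphic maps $\phi:\{|\zeta|<R\}\to M$ with $\phi(0)=x$ and $\phi'(0)=\xi$.

\begin{proof}[Proof of Theorem~\ref{th:KR}]
Let $\xi\ne0$, and write $\xi=d\psi_x(v)$ with $v\in T'_0B_2$. Then $|v|\le\sqrt2\,|\xi|_\omega$, and $\zeta\mapsto\psi_x(\zeta v)$ is defined for $|\zeta|<2/|v|$. Hence $\mathfrak{K}(x,\xi)\le|\xi|_\omega$.

Conversely, let $\phi$ be any map as in the definition, and put $h=|\phi'|_\omega^2$. Holomorphic curvature decreases on complex submanifolds, so $\p_\zeta\p_{\bar\zeta}\log h\ge\kappa h$ wherever $h>0$. The Ahlfors-Schwarz lemma gives $h(0)\le2/(\kappa R^2)$. Hence $\mathfrak{K}(x,\xi)\ge\sqrt{\kappa/2}\,|\xi|_\omega$.
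\end{proof}

\section{Bergman metric and Cauchy estimate}

Let $\{e_j\}$ be an orthonormal basis of the square integrable holomorphic $n$-forms on $M$. If locally $e_j=f_j\,dz^1\wedge\dots\wedge dz^n$, put $b=\sum|f_j|^2$. This series may be differentiated termwise, and $\omega_{\mathfrak{B}}=dd^c\log b$.

As in \cite{WY}, we take the lower bounds from Greene-Wu \cite[Theorem~H(3)]{GW}: under the hypothesis of Theorem~\ref{th:B}, the Bergman metric exists, and
\begin{equation}\label{eq:GW}
 b\ge c\det(g_{i\bar j}),\qquad\omega_{\mathfrak{B}}\ge c\,\omega,\qquad c=c(n,\kappa_1,\kappa_2)>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:B}]
By the Cartan-Hadamard theorem, each chart $\psi_p$ is injective. So in this chart, for every finite sequence with $\sum|c_j|^2\le1$, the holomorphic function $\sum c_jf_j$ has $L^2(B_2)$ norm at most $C(n)$. The Cauchy estimates give $|\sum c_j\p^\beta f_j|\le C(n,\beta)$ on $B_1$ for every multi-index $\beta$. Taking the supremum over $(c_j)$, we get $\sum|\p^\beta f_j|^2\le C(n,\beta)^2$. By the Cauchy-Schwarz inequality,
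\[
 |\p^\beta\bar\p^\gamma b|\le C(n,\beta)\,C(n,\gamma)\quad\text{on }B_1.
\]
Since $b\ge2^{-n}c$ by \eqref{eq:GW}, the components of $\omega_{\mathfrak{B}}=dd^c\log b$ and all their derivatives are bounded on $B_1$, uniformly in $p$. Together with $\omega_{\mathfrak{B}}\ge c\,\omega$, this proves the theorem.
\end{proof}

\section{K\"ahler-Einstein metric and continuity method}

Put $\theta=\omega+\Ric(\omega)$, so that $0\le\theta\le2\omega$ by \eqref{eq:norm}. For $0\le s\le1$, consider the equation
\begin{equation}\label{eq:MA}
 \omega_s^n=e^u\omega^n,\qquad\omega_s=\omega-s\theta+dd^cu.
\end{equation}
By a \emph{solution} we mean a smooth $u$ for which $\omega_s$ is a metric uniformly equivalent to $\omega$, with any constants; in particular $u$ is bounded. For $s=0$, the function $u=0$ is a solution. Every solution satisfies
\begin{equation}\label{eq:Ric}
 \Ric(\omega_s)=\Ric(\omega)-dd^cu=-\omega_s+(1-s)\theta.
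\end{equation}

\begin{lemma}\label{le:apriori}
There are $\alpha\in(0,1)$ and $C$, depending only on $n$ and $\kappa$, such that every solution of \eqref{eq:MA} satisfies
\[
 (\kappa/2)\,\omega\le\omega_s\le(2/\kappa)^{n-1}\omega,\qquad\|\omega_s\|_\alpha\le C.
\]
\end{lemma}

\begin{proof}
Since $\theta\ge0$, we have $0<\omega_s\le(1+1/k)\omega$ at the points $x_k$ that Lemma~\ref{le:max} provides for $u$. Thus $\sup u\le0$, that is,
\begin{equation}\label{eq:vol}
 \omega_s^n\le\omega^n.
\end{equation}

Next let $S=\tr_{\omega_s}\omega$. Compute at a point in normal coordinates for $\omega_s$, and let $g_{i\bar j}$ and $R$ refer to $\omega$. By \eqref{eq:Ric}, $\Ric(\omega_s)\ge-\omega_s$, so
\[
 \Delta_{\omega_s}S=\sum_{i,j}\Ric(\omega_s)_{j\bar i}\,g_{i\bar j}+\sum_{i,k}\p_k\p_{\bar k}g_{i\bar i}
 \ge-S-\sum_{i,k}R_{i\bar ik\bar k}.
\]
Let $d\xi$ be the invariant probability measure on the unit sphere of $\omega_s$ at this point. Since $\int|\xi|_\omega^2\,d\xi=S/n$,
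\[
 \frac2{n(n+1)}\sum_{i,k}R_{i\bar ik\bar k}=\int R(\xi,\bar\xi,\xi,\bar\xi)\,d\xi
 \le-\kappa\int|\xi|_\omega^4\,d\xi\le-\kappa\frac{S^2}{n^2}.
\]
Hence $\Delta_{\omega_s}S\ge\kappa S^2/2-S$. As $S$ is bounded, Lemma~\ref{le:max} gives $S\le2/\kappa$. The eigenvalues of $\omega_s$ relative to $\omega$ are therefore at least $\kappa/2$, and by \eqref{eq:vol} their product is at most $1$. This proves the first assertion.

Now \eqref{eq:Ric} gives $-\omega_s\le\Ric(\omega_s)\le2\omega\le(4/\kappa)\omega_s$. The second assertion is Lemma~\ref{le:holder}, applied to each $\psi_p^*\omega_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:KE}]
Fix $\alpha$ from Lemma~\ref{le:apriori}, and take $f,\rho\in\cC^\alpha$ from Lemma~\ref{le:f}. The substitution $u=\varphi+sf$ turns \eqref{eq:MA} into
\begin{equation}\label{eq:MA2}
 \mathcal{M}(s,\varphi)\equiv\log\frac{\omega_s^n}{\omega^n}-\varphi-sf=0,\qquad
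 \omega_s=(1-s)\omega+s\rho+dd^c\varphi.
\end{equation}
The map $\mathcal{M}$ is $C^1$, with values in $\cC^\alpha$, on the open subset of $\mathbb{R}\times\cC^{2,\alpha}$ where $\omega_s\ge c\,\omega$ for some $c>0$. Since $f$ and $\rho$ are smooth, its zeros are smooth by elliptic regularity \cite[Lemma~17.16]{GT}, and so they give solutions of \eqref{eq:MA}. Let $T$ be the set of $s\in[0,1]$ for which $\mathcal{M}(s,\cdot)$ has a zero. Then $0\in T$.

The derivative of $\mathcal{M}$ in $\varphi$ at a zero is $\Delta_{\omega_s}-1$, which is an isomorphism by Lemma~\ref{le:linear}. By the implicit function theorem, $T$ is open.

To see that $T$ is closed, note that Lemma~\ref{le:apriori} and \eqref{eq:MA2} bound both
\[
 \varphi=\log(\omega_s^n/\omega^n)-sf\qquad\text{and}\qquad dd^c\varphi=\omega_s-(1-s)\omega-s\rho
\]
in $\cC^\alpha$, uniformly for $s\in T$. By Lemma~\ref{le:linear} with $\omega'=\omega$, the functions $\varphi$ are bounded in $\cC^{2,\alpha}$. If $s_k\in T$ tends to $s$, a subsequence of the corresponding $\varphi_k$ thus converges in $C^2_{\textup{loc}}$ to some $\varphi\in\cC^{2,\alpha}$. The limit satisfies \eqref{eq:MA2} and $\omega_s\ge(\kappa/2)\omega$, so $s\in T$.

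Hence $1\in T$. By \eqref{eq:Ric}, the metric $\omega_{\KE}=\omega_1$ has $\Ric(\omega_{\KE})=-\omega_{\KE}$. By Lemma~\ref{le:apriori} it is uniformly equivalent to $\omega$, and therefore complete.

For the curvature bounds, let $\phi$ be the logarithm of the determinant of the matrix of $\psi_p^*\omega_{\KE}$. The Einstein equation says that $dd^c\phi=\psi_p^*\omega_{\KE}$, so
\[
 \log\det(\phi_{i\bar j})=\phi.
\]
Each first partial derivative $v$ of $\phi$ therefore solves $(\Delta_{\omega_{\KE}}-1)v=0$. By Lemma~\ref{le:apriori}, $\phi$ and its Euclidean Laplacian are bounded in $C^\alpha(B_1)$, so $\phi$ is bounded in $C^{2,\alpha}(B_{1/2})$. The Schauder estimate for $v$ improves a $C^{m,\alpha}$ bound on $\phi$, $m\ge2$, to a $C^{m+1,\alpha}$ bound on a smaller ball. Thus every derivative of $\phi$ at $0$ is bounded in terms of $n$, $\kappa$ and its order. This bounds $|\nabla^lR_{\textup{m}}(\omega_{\KE})|$ at the arbitrary point $p$.

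Uniqueness is the usual consequence of Yau's Schwarz lemma for volume forms \cite[Theorem~3]{Y1}: if $\omega'$ and $\omega''$ are K\"ahler metrics on $M$ with $\omega'$ complete, $\Ric(\omega')\ge-\omega'$ and $\Ric(\omega'')\le-\omega''$, then $(\omega'')^n\le(\omega')^n$. Two complete K\"ahler metrics with Ricci curvature $-1$ thus have the same volume form. They then have the same Ricci form, and so they coincide.
\end{proof}

\end{document}
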